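\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\inj{{\rm inj}}
\def\E{{\sf E}}

\title{An elementary proof of the equivalence of left and right
convergence for graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Borgs, Chayes, Kahn and Lov\'asz proved that a sequence of graphs with
bounded degree is locally convergent if and only if the normalized
logarithms of its homomorphism numbers into all sufficiently dense
graphs converge. We give a short, self-contained proof of both
implications, for the full original range of target graphs.

Both implications come from one estimate, proved by induction on
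distance. In the converse, an inclusion-exclusion formula recovers each
subgraph count directly from logarithms of homomorphism numbers.
Dobrushin Uniqueness, cluster expansion and linear independence of
homomorphism functions are not needed.
\end{abstract}

\section{Introduction}

Let $(G_n)$ be a sequence of graphs with all degrees at most $D$. One
can test it from the left, asking whether $\hom(F,G_n)/|G_n|$ converges
for all connected graphs $F$; this is the local convergence of
Benjamini and Schramm \cite{BS}. One can also test it from the right,
asking whether $\ln\hom(G_n,H)/|G_n|$ converges. Borgs, Chayes, Kahn
and Lov\'asz \cite{BCKL} showed that the two tests agree when $H$
ranges over sufficiently dense graphs (see also the book \cite{Book}).

They prove that left-convergence implies right-convergence whenever
each node of $H$ misses less than a $1/(2D)$ fraction of the possible
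edgeweight, using the Dobrushin Uniqueness Theorem. Their converse
rests on a second set of tools: the Mayer expansion, estimates for its
convergence, and the invertibility of a matrix of homomorphism numbers.
A shorter proof was given by L.~M.~Lov\'asz \cite{LML}. It quotes a
bound on cumulants of variables with a sparse dependency graph, and
also uses a linear independence argument. It needs every weight of $H$
to lie between $e^{-1/(4eD)}$ and $e^{1/(4eD)}$, so it does not cover
targets with missing edges, such as those that count colorings. Related
convergence results have been derived from the location of complex
zeros \cite{AH,Regts}.

We prove both halves of the original theorem (Theorems \ref{THM:L2R}
and \ref{THM:R2L}) from first principles. The first half comes out with
$1/(2D-1)$ in place of $1/(2D)$ at no extra cost. There are two
simplifications. First, we compare a graph with one of its balls
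through the share that the graph takes in a weighted sum of the two
partition functions. This share is bounded, and it is averaged when we
fix the color of a node, so a linear induction controls it without any
coupling. Second, for each connected graph $F$ we write down an
alternating sum of logarithms of homomorphism numbers whose leading
term counts the copies of $F$. The estimate from the first half makes
the error in this formula uniform, so no expansion has to be controlled
on large graphs.

Several ingredients are borrowed. Telescoping along a random order of
the nodes is taken from \cite{BCKL}, which builds on \cite{BG}. The
idea of using, in the converse, complements of small graphs padded with
isolated nodes is also from \cite{BCKL}. Splitting a node into leaves
and changing one edge at a time are familiar from the work of Weitz
\cite{Weitz} and of Goldberg, Martin and Paterson \cite{GMP}. Related
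recursions with many colors appear in \cite{GK,LSS,LY}; for proper
colorings, \cite{LSS} reaches the same threshold of $2D$ colors as we
do. Our alternating sum can be viewed as a finite difference version of
the joint cumulants in \cite{LML}.

\section{Preliminaries}

We fix an integer $D\ge1$, and write $|G|$ for the number of nodes of a
finite graph $G$.

\subsection{Homomorphism numbers}

A {\it weighted graph} $H$ has nodeweights $\alpha_i>0$, with sum
$\alpha_H$, and an edgeweight $\beta_{ij}=\beta_{ji}$ for every pair of
nodes, including $i=j$. In this paper all edgeweights lie in $[0,1]$.
For a simple graph $G$, put
\[
\hom(G,H)=\sum_{\phi:\,V(G)\to V(H)}\ \prod_{x\in V(G)}\alpha_{\phi(x)}
\prod_{xy\in E(G)}\beta_{\phi(x)\phi(y)},
\qquad t(G,H)=\frac{\hom(G,H)}{\alpha_H^{|G|}}.
\]
Both are $1$ if $G$ has no nodes. The edgeweight missing from $H$ is
measured by
\[
c(\overline H)=\max_{j}\sum_{i}\frac{\alpha_i}{\alpha_H}(1-\beta_{ij}).
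\]
A {\it simple looped graph} has a loop at every node and no parallel
edges; we give weight $1$ to its nodes and edges, and weight $0$ to its
non-edges. The number of injective homomorphisms between simple graphs
$F$ and $G$ is $\inj(F,G)$.

\subsection{Local convergence}\label{SEC:LOCAL}

The ball $B_G(v,r)$ is the subgraph induced by the nodes within
distance $r$ of $v$, rooted at $v$. Under our degree bound there are
finitely many possible $r$-balls $U$. Let $\mu(G,U)$ be the proportion
of nodes $v$ with $B_G(v,r)\cong U$. The sequence $(G_n)$ is {\it
left-convergent} if $\mu(G_n,U)$ converges for all $r$ and $U$.

We recall why it suffices for this that $\inj(F,G_n)/|G_n|$ converge
for every connected $F$. Up to a factor depending only on $U$, the
number $|G|\mu(G,U)$ counts the injective homomorphisms $U\to G$ with
no extra edge. Here an edge of $G$ is extra if it is not the image of
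an edge of $U$, and either joins two nodes of the image or meets the
image of a node at distance less than $r$ from the root. There are at
most $D|U|$ extra edges. Inclusion-exclusion over them expresses
$|G|\mu(G,U)$ as a fixed finite linear combination of numbers
$\inj(F,G)$ with $F$ connected.

\section{Left-convergence implies right-convergence}

The following contains Theorem 3.1 of \cite{BCKL}, where the hypothesis
is $c(\overline H)<1/(2D)$.

\begin{theorem}\label{THM:L2R}
Suppose that the weighted graph $H$ has edgeweights in $[0,1]$ and
$c(\overline H)<1/(2D-1)$. Then $\ln t(G_n,H)/|G_n|$ converges for
every left-convergent sequence $(G_n)$ with degrees at most $D$.
\end{theorem}

In this section $H$ is such a graph, scaled so that $\alpha_H=1$. We
call its nodes {\it colors}, and write
\[
t(G)=t(G,H),\qquad c=c(\overline H),\qquad \gamma=1-Dc,\qquad
\kappa=\frac{(D-1)c}{\gamma}.
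\]
The hypothesis gives $\gamma>0$ and $0\le\kappa<1$.

\subsection{Pinned graphs}

Introduce an additional color $*$, with $\beta_{*i}=\beta_{i*}=1$ for
all $i\in V(H)\cup\{*\}$. A {\it pinned graph} $K$ is a simple graph
with degrees at most $D$, some of whose nodes are pinned to colors in
$V(H)\cup\{*\}$. The other nodes are {\it free}. Define
\[
t(K)=\sum_\phi\ \prod_{x\text{ free}}\alpha_{\phi(x)}
\prod_{xy\in E(K)}\beta_{\phi(x)\phi(y)},
\]
where $\phi$ agrees with the pins and gives the free nodes arbitrary
colors in $V(H)$. This number does not change if we {\it split} a
pinned node of degree $d$ into $d$ pinned leaves of the same color, one
for each edge.

If $x$ is free, let $K^{x\to i}$ be obtained by pinning $x$ to $i$.
Then
\begin{gather}
t(K)=\sum_{i\in V(H)}\alpha_i\,t(K^{x\to i}),\label{EQ:SUM}\\
t(K^{x\to i})\le t(K^{x\to *})=t(K-x),\label{EQ:UP}\\
t(K)\ge\gamma\,t(K-x).\label{EQ:LOW}
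\end{gather}
The first two are immediate. The third holds because, for every
coloring $\phi$ of $K-x$,
\[
\sum_{i\in V(H)}\alpha_i\prod_{y\in N(x)}\beta_{i\phi(y)}
\ge 1-\sum_{y\in N(x)}\sum_{i\in V(H)}\alpha_i(1-\beta_{i\phi(y)})
\ge 1-Dc.
\]
In particular, a graph $G$ without pins has $t(G)>0$, and
\[
\Psi_G(v)=\frac{t(G)}{t(G-v)}\in[\gamma,1]\qquad(v\in V(G)).
\]

\subsection{Proof via recoloring a leaf}

Assume for the moment that all edgeweights are positive. Fix a number
$\lambda>0$ and a set $Y$. For pinned graphs $K$ with $Y\subseteq
V(K)$, put
\[
Z(K)=t(K)+\lambda\,t(K-Y),\qquad f(K)=\frac{t(K)}{Z(K)}\in(0,1).
\]
By linearity, the splitting rule and \eqref{EQ:SUM}--\eqref{EQ:LOW}
hold for $Z$ as well, at nodes outside $Y$. A node with no path to $Y$
is considered to be at infinite distance from $Y$.

\begin{lemma}\label{LEM:RECOLOR}
Let $r\ge0$ be an integer, and let $u$ be a pinned node of $K$, of
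degree $d$, at distance more than $r$ from $Y$. If $K'$ is obtained by
changing the color of $u$, then $|f(K)-f(K')|\le d\kappa^r$.
\end{lemma}

\begin{proof}
We use induction on $r$. For each $r$ it is enough to treat $d=1$,
since we can split $u$ into $d$ leaves, all still at distance more than
$r$ from $Y$, and recolor them one by one. The case $r=0$ follows from
$0<f<1$.

Let $r\ge1$, and let $x$ be the neighbor of the leaf $u$. Its distance
from $Y$ is more than $r-1$, so $x\notin Y$. If $x$ is pinned,
recoloring $u$ multiplies $t$ and $Z$ by the same factor, and $f$ does
not change.

Suppose that $x$ is free. For $i\in V(H)$, let $Z_i$ and $f_i$ be the
values of $Z$ and $f$ on $(K-u)^{x\to i}$. Put $a=\min_i f_i$ and
$b=\max_i f_i$. In $K-u$ the degree of $x$ is at most $D-1$, so by
induction
\[
b-a\le(D-1)\kappa^{r-1}.
\]
Let $j$ and $j'$ be the colors of $u$ in $K$ and $K'$. By
\eqref{EQ:SUM},
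\[
Z(K)=\sum_i\alpha_i\beta_{ij}Z_i,\qquad
Z(K)f(K)=\sum_i\alpha_i\beta_{ij}Z_if_i,
\]
and likewise for $K'$ and $j'$. Thus $f'=f(K')$ lies in $[a,b]$ and
satisfies $\sum_i\alpha_i\beta_{ij'}Z_i(f_i-f')=0$. Moreover, $Z_i\le
Z(K-u-x)=Z(K-x)$ by \eqref{EQ:UP}. Hence
\begin{align*}
Z(K)\bigl(f(K)-f'\bigr)
&=\sum_i\alpha_iZ_i(\beta_{ij}-\beta_{ij'})(f_i-f')\\
&\le\sum_i\alpha_iZ_i
\bigl[(1-\beta_{ij'})(b-f')+(1-\beta_{ij})(f'-a)\bigr]\\
&\le c\,(b-a)\,Z(K-x).
\end{align*}
By \eqref{EQ:LOW}, this gives $f(K)-f(K')\le c(b-a)/\gamma\le\kappa^r$.
The same holds with $K$ and $K'$ interchanged.
\end{proof}

We now allow zero edgeweights again. The next lemma is the estimate
behind both implications.

\begin{lemma}\label{LEM:LOCAL}
Let $G$ be a simple graph with degrees at most $D$, let $v\in V(G)$,
and let $B=B_G(v,r)$. Then
\[
|\ln\Psi_G(v)-\ln\Psi_B(v)|\le\frac{4D}{\gamma}\,\kappa^r.
\]
\end{lemma}

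\begin{proof}
Both sides are continuous in the edgeweights, and raising an edgeweight
does not increase $c$, so we may assume that all edgeweights are
positive. Take $Y=V(G)\setminus V(B)$ and $\lambda=t(G-v)/t(B-v)$. Then
\[
f(G^{v\to *})=\frac12,\qquad
f(G)=\frac{\Psi_G(v)}{\Psi_G(v)+\Psi_B(v)}.
\]
By Lemma \ref{LEM:RECOLOR}, each $f(G^{v\to i})$ is within $D\kappa^r$
of $1/2$. So is $f(G)$, which by \eqref{EQ:SUM} is a weighted average
of these numbers. Since $\Psi_G(v)$ and $\Psi_B(v)$ are at most $1$,
they differ by at most $4D\kappa^r$. Since they are at least $\gamma$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:L2R}]
We finish as in \cite{BCKL}. Order $V(G)$ uniformly at random, and let
$G_v$ be the subgraph induced by $v$ and the nodes after it. By
telescoping,
\[
\ln t(G)=\sum_{v\in V(G)}\E\ln\Psi_{G_v}(v).
\]
Use Lemma \ref{LEM:LOCAL} to replace each $G_v$ by its $r$-ball about
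$v$. This ball is determined by $U=B_G(v,r)$ and the order induced on
$V(U)$, which is uniform. The expectation therefore becomes a number
$X_U$ that depends on $(G,v)$ only through $U$, and
\begin{equation}\label{EQ:APPROX}
\Bigl|\frac{\ln t(G)}{|G|}-\sum_U\mu(G,U)X_U\Bigr|
\le\frac{4D}{\gamma}\,\kappa^r,
\end{equation}
where $U$ runs over the $r$-balls. For each $r$, this finite sum
converges along $(G_n)$. Since $\kappa^r\to0$, the sequence $\ln
t(G_n)/|G_n|$ is Cauchy.
\end{proof}

\section{Right-convergence implies left-convergence}

\subsection{An inversion formula}

Fix a connected simple graph $F$ on $[k]=\{1,\dots,k\}$, where $k\ge2$.
For $A\subseteq E(F)$ and a positive integer $q$, let $H_{A,q}$ be the
complete looped graph on $[k+q]$ with the edges in $A$ deleted. Define
\begin{equation}\label{EQ:PHI}
\Phi_q(G)=q^k\sum_{A\subseteq E(F)}(-1)^{|A|}\ln\hom(G,H_{A,q}).
\end{equation}
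The signs add up to $0$, so all the homomorphism numbers here may be
divided by a common positive factor. We first examine $\Phi_q$ on a
single graph, with no concern for uniformity.

\begin{lemma}\label{LEM:FIXED}
For each fixed simple graph $G$, we have $\Phi_q(G)=\inj(F,G)+O(1/q)$
as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $\tau$ range over all maps from nonempty subsets of $V(G)$ to
$[k]$. Write $|\tau|$ for the size of the domain, and $E_\tau$ for the
set of edges of $F$ onto which $\tau$ maps some edge of $G$. Sorting
homomorphisms by the part that lands in $[k]$, we get
\[
q^{-|G|}\hom(G,H_{A,q})=1+\sum_{\tau:\,E_\tau\cap A=\emptyset}q^{-|\tau|}.
\]
For large $q$ we have $\sum_\tau q^{-|\tau|}<1$. The series for
$\ln(1+z)$ then expands the logarithm into an absolutely convergent sum
over tuples $(\tau_1,\dots,\tau_m)$. A given tuple occurs for exactly
those $A$ that avoid $E_{\tau_1}\cup\dots\cup E_{\tau_m}$. The sum of
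$(-1)^{|A|}$ over these $A$ is $1$ if the union is $E(F)$, and $0$
otherwise. Thus
\[
\Phi_q(G)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}
\sum_{\substack{\tau_1,\dots,\tau_m\\
E_{\tau_1}\cup\dots\cup E_{\tau_m}=E(F)}}
q^{\,k-|\tau_1|-\dots-|\tau_m|}.
\]
In each term the ranges of the maps cover $[k]$, so
$|\tau_1|+\dots+|\tau_m|\ge k$, and we have a convergent power series
in $1/q$. If equality holds, then the maps are injective, their ranges
partition $[k]$, and each edge of $F$ lies within one range. As $F$ is
connected, this forces $m=1$. So the constant term counts the
bijections $\tau$ onto $[k]$ with $E_\tau=E(F)$. These are exactly the
inverses of the injective homomorphisms $F\to G$.
\end{proof}

\begin{prop}\label{PROP:INV}
There are constants $C$ and $q_0$, depending only on $F$ and $D$, such
that
\[
|\Phi_q(G)-\inj(F,G)|\le\frac{C}{q}\,|G|
\]
for all $q\ge q_0$ and all simple graphs $G$ with degrees at most $D$.
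\end{prop}

\begin{proof}
Let $v\in V(G)$ and $B=B_G(v,k+1)$. We have
$c(\overline{H_{A,q}})<k/q$. So for $q\ge2Dk$, Lemma \ref{LEM:LOCAL}
applies to each $H_{A,q}$, with $\gamma\ge1/2$ and $\kappa\le2Dk/q$.
Writing \eqref{EQ:PHI} with $t$ in place of $\hom$, we see that
$\Phi_q(G)-\Phi_q(G-v)$ and $\Phi_q(B)-\Phi_q(B-v)$ differ by at most
\[
q^k\,2^{|E(F)|}\cdot 8D\Bigl(\frac{2Dk}{q}\Bigr)^{k+1}=O(1/q).
\]
Every copy of $F$ through $v$ lies in $B$, and so
\[
\inj(F,G)-\inj(F,G-v)=\inj(F,B)-\inj(F,B-v).
\]
Hence the error $R(G)=\Phi_q(G)-\inj(F,G)$ satisfies
\[
R(G)-R(G-v)=R(B)-R(B-v)+O(1/q).
\]
There are only finitely many possibilities for $B$ and $B-v$. By Lemma
\ref{LEM:FIXED}, the right side is therefore $O(1/q)$, uniformly in $G$
and $v$. Now delete the nodes of $G$ one at a time, and note that $R$
vanishes on the graph with no nodes.
\end{proof}

\subsection{Convergence of subgraph counts}

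We can now read off Theorem 4.3 of \cite{BCKL}.

\begin{theorem}\label{THM:R2L}
Let the simple graphs $G_n$ have degrees at most $D$, and let
$\delta>0$. If $\ln\hom(G_n,H)/|G_n|$ converges for all simple looped
graphs $H$ of minimum degree at least $(1-\delta)|H|$, then $(G_n)$ is
left-convergent.
\end{theorem}

\begin{proof}
Let $F$ be connected, with $k\ge2$ nodes. The graphs $H_{A,q}$ have
$k+q$ nodes and minimum degree at least $q$, so $\Phi_q(G_n)/|G_n|$
converges for each sufficiently large $q$. By Proposition
\ref{PROP:INV}, these sequences tend to $\inj(F,G_n)/|G_n|$ as
$q\to\infty$, uniformly in $n$. So $\inj(F,G_n)/|G_n|$ converges, as it
trivially does when $F$ is a single node. By Section \ref{SEC:LOCAL},
$(G_n)$ is left-convergent.
\end{proof}

\begin{remark}
The same proof gives the weighted variant in Theorem 4.4 of
\cite{BCKL}: for connected $F$ and $0<\delta<1$, right-convergence for
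all targets on $|F|+1$ nodes with edgeweights in $[1-\delta,1]$ implies
that $\hom(F,G_n)/|G_n|$ converges.

Indeed, merge the last $q$ nodes of $H_{A,q}$ into one node of weight
$q$, and give the edges in $A$ weight $1-\delta$ instead of $0$.
Suppose that the maps in a tuple send altogether $n_e$ edges onto $e\in
E(F)$. In the proof of Lemma \ref{LEM:FIXED}, summing over $A$ now
gives this tuple the factor $\prod_{e\in E(F)}(1-(1-\delta)^{n_e})$.
The same tuples survive, and the constant term becomes
$\delta^{|E(F)|}\inj(F,G)$. The remaining steps are unchanged, so
$\inj(F,G_n)/|G_n|$ converges. Smaller connected graphs are covered
too, since their targets can be enlarged to $|F|+1$ nodes by dividing
the heavy node into twins. Finally, $\hom(F,G)$ is the sum of
$\inj(F',G)$ over the quotients $F'$ of $F$ by partitions into stable
sets.
\end{remark}

\section{Food for thought}

{\bf Explicit relations.} The authors of \cite{BCKL} ask for a more
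explicit connection between the left and the right quantities. Formula
\eqref{EQ:PHI} and Proposition \ref{PROP:INV} provide one,
complementing \eqref{EQ:APPROX}. We have not tried to optimize the
constant $C$, and we do not know how many target graphs are really
needed to estimate $\inj(F,G)/|G|$ to a given accuracy. Our formula
uses $2^{|E(F)|}$.

\medskip

{\bf The threshold.} Theorem \ref{THM:L2R} fails at $c(\overline
H)=1/D$. Take $H=K_D$, and let $G_n$ consist of $n$ isolated nodes,
together with a copy of $K_{D+1}$ when $n$ is odd. This sequence is
left-convergent, but $t(G_n,H)$ alternates between $0$ and $1$. Does
the theorem hold whenever $c(\overline H)<1/D$? In our induction, what
stands in the way is the factor $\gamma$ lost in \eqref{EQ:LOW}.

\end{document}
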